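\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\renewcommand{\paragraph}[1]{\smallskip\noindent{\bf\sffamily #1.}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Geodesic Width and Locally Correct Matchings in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The geodesic width of two curves on the boundary of a simple polygon is their Fr\'echet distance, with distances measured along shortest paths in the polygon. Since its introduction in 2002, exact algorithms have taken at least quadratic time. We compute it exactly in $O(N\log^2 N)$ expected time, where $N$ is the number of vertices of the polygon. We also give a deterministic $N^{1+o(1)}$-time algorithm for a \emph{locally correct} matching, one that is optimal for every pair of subcurves that it matches. Both bounds extend to the discrete Fr\'echet distance under Monge cost functions, and in particular to two paths on a common face of a weighted planar graph.
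\end{abstract}

\section{Introduction}

To morph one curve into another, we have to decide which point moves where. The Fr\'echet distance suggests an answer: take an order-preserving matching that minimizes the longest distance traveled. Straight-line motion may, however, make the moving curve cross itself. Efrat \emph{et al.}~\cite{efrat} therefore let points travel along shortest paths in the polygon between the two curves. The resulting measure is the \emph{geodesic width}. It is also known as the geodesic Fr\'echet distance between two curves on the boundary of a simple polygon.

An optimal matching is constrained only by its longest path, and can be poor everywhere else. Buchin, Buchin, Meulemans and Speckmann~\cite{lcfm} proposed to require \emph{local correctness}: each part of the matching must be optimal for the two subcurves that it matches. For the ordinary Fr\'echet distance they computed such a matching in $O(N^3\log N)$ time, a linear factor slower than the distance. They asked whether this overhead can be reduced, and they proposed to study local correctness for the geodesic width. For that measure, no strongly subquadratic exact algorithm was known even for the value.

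\paragraph{Results}
We compute both the geodesic width and a locally correct matching exactly, in near-linear time and linear space. Section~\ref{sec:lc} reduces both tasks to bottleneck paths in a Monge matrix and shows that a locally correct matching exists. Section~\ref{sec:passages} proves the fact behind our algorithms: if the endpoints of a path are relaxed to quadrants, then the problem can be split at \emph{any} entry of the matrix, whether or not an optimal path comes near it. In Section~\ref{sec:width} we compute the geodesic width in $O(N\log^2N)$ expected time. In Section~\ref{sec:alg} we compute a locally correct matching deterministically in $N\cdot 2^{O(\sqrt{\log N\log\log N})}$ time. Section~\ref{sec:discrete} treats discrete matchings and planar graphs.

\paragraph{Related work}
Alt and Godau~\cite{ag} compute the Fr\'echet distance of arbitrary polygonal curves in $O(N^2\log N)$ time. Under the Orthogonal Vectors Hypothesis, strongly subquadratic time is impossible for such curves, even for approximation factors below~$3$~\cite{bringmann,bos}. Factor $3+\varepsilon$ can be reached in strongly subquadratic time~\cite{ho}, and a larger constant in near-linear time~\cite{hwz}. Lexicographic and retractable matchings~\cite{rote,frog} are close relatives of locally correct ones.

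For the geodesic width, Efrat \emph{et al.}~\cite{efrat} gave a near-quadratic exact algorithm and a near-linear $2$-approximation. Bespamyatnikh~\cite{besp} reduced the exact bound to $O(N^2)$. Cook and Wenk~\cite{cw} handle arbitrary curves inside a simple polygon in near-quadratic time. Closest to our work are two papers by van der Horst, van Kreveld, Ophelders and Speckmann. The first~\cite{hkos1} gives a $(1+\varepsilon)$-approximation in $O(\frac1\varepsilon N\log^2N\log\frac1\varepsilon)$ time, and an exact linear-time algorithm for convex polygons. The second~\cite{hkos2} gives an exact $O(N\log^4N)$ algorithm when lengths are measured in the $L_1$-norm. For general polygons, both reduce to costs of the form $a(x)+b(y)$, which were studied by Bringmann and K\"unnemann~\cite{bk}. For Euclidean lengths that reduction is only approximate. We work with the Monge inequality directly. Exchange arguments for bottleneck paths under submodular costs go back at least to Brightwell and Winkler~\cite{bw}.

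\section{Preliminaries}\label{sec:prelims}

\paragraph{Curves}
Let $\Omega$ be a simple polygon with $N$ vertices. Let $P$ and $Q$ be chains of its boundary with $m$ and $n$ edges and no edge in common, with $P$ oriented clockwise and $Q$ counterclockwise. They may share endpoints and need not cover the boundary. We parametrize them over $[0,m]$ and $[0,n]$, with vertices at the integers and affinely in between. We use the real RAM with square roots and make no general position assumption.

\paragraph{Matchings}
Let $D(x,y)$ be the Euclidean length of the shortest path in $\Omega$ from $P(x)$ to $Q(y)$. We order pairs coordinatewise, and write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. A \emph{matching from $\alpha$ to $\beta$} is a continuous non-decreasing curve from $\alpha$ to $\beta$ in $[0,m]\times[0,n]$. Its \emph{cost} is the maximum of $D$ along it. A matching of $P$ and $Q$ runs from $(0,0)$ to $(m,n)$. The \emph{geodesic width} is the least cost of such a matching.

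\paragraph{Shortest paths}
We use three standard facts.
\begin{itemize}
\item[(G1)] $D(\alpha\wedge\beta)+D(\alpha\vee\beta)\le D(\alpha)+D(\beta)$. Indeed, for $x\le x'$ and $y\le y'$ the shortest paths from $P(x)$ to $Q(y')$ and from $P(x')$ to $Q(y)$ meet, and we can exchange their tails.
\item[(G2)] Shortest paths are unique, every point has a unique nearest point on each edge, and $D$ is convex on each square $[i-1,i]\times[j-1,j]$. This holds because $\Omega$ is a CAT(0) space~\cite[II.11.1, II.1.4, II.2.2, II.2.4]{bh}.
\item[(G3)] After $O(N)$ preprocessing time, the point of a given edge nearest to a given point, and its distance, can be found in $O(\log N)$ time~\cite{gh,cw}.
\end{itemize}

\begin{lemma}\label{lem:query}
After $O(N)$ preprocessing time, the distance between an edge $e$ of $P$ and an edge $e'$ of $Q$ can be found in $O(\log N)$ time.
\end{lemma}
\begin{proof}
We show that in some closest pair $(p,q)\in e\times e'$, one of the points is the nearest point on its edge to an endpoint of the other edge. Eight queries of type (G3) then suffice.

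The claim is clear if $p$ or $q$ is an endpoint. Otherwise the shortest path $\gamma$ from $q$ to $p$ meets both edges at right angles. If $\gamma$ touches the boundary only at its ends, then it is a segment between parallel edges, and we slide it until it reaches an endpoint or touches the boundary elsewhere. So let $r\ne p$ be the first boundary point on $\gamma$ after $q$. By minimality, $r\notin e\cup e'$. The chord $qr$ therefore separates $p$ from an endpoint $q'$ of $e'$. The shortest path from $q'$ to $p$ meets this chord and, by uniqueness, follows $\gamma$ from there on. It thus meets $e$ at a right angle. By convexity, $p$ is the point of $e$ nearest to $q'$.
\end{proof}

\paragraph{Grids}
A \emph{grid} $G$ has a value $G[i,j]$ at the \emph{node} in column $i$ and row $j$. Columns and rows are numbered from~$1$, and we write $u=(u_x,u_y)$ for a node. The bottom left node is $s$ and the top right node is $t$. The grid is \emph{Monge} if
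\begin{equation}\label{eq:monge}
G[i,j]+G[i',j']\le G[i,j']+G[i',j]\qquad\text{for all } i<i',\ j<j'.
\end{equation}
A \emph{path} is a non-empty sequence of nodes in which every step goes one column right or one row up. We write $\max A$ for the largest value on a path $A$, and $A[u,v]$ for its subpath from $u$ to $v$. The \emph{bottleneck} of $G$ is the least $\max A$ over all paths from $s$ to $t$. A path is \emph{locally correct} if each of its subpaths has the least maximum among all paths with the same endpoints.

We break ties by symbolically adding $\eta i+\eta^2j$ to $G[i,j]$, for a small $\eta>0$. This preserves~\eqref{eq:monge} and refines the order of the values. Hence a path that is optimal or locally correct afterwards has the same property in the original grid. In Sections~\ref{sec:passages}--\ref{sec:alg} all values are therefore distinct, and a value identifies its node.

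The node with the $r$th smallest value gets \emph{weight} $2^r$, and $w(A)$ denotes the total weight of a path $A$. Weights are used only in proofs. Note that
\begin{equation}\label{eq:weight}
\max A<\max B\quad\text{implies}\quad w(A)<w(B).
\end{equation}
The \emph{lightest path} $\pi$ is the unique path from $s$ to $t$ of least weight. Each of its subpaths has least weight for its endpoints, so $\pi$ is locally correct by~\eqref{eq:weight}.

\section{Locally correct geodesic matchings}\label{sec:lc}

The criterion of Buchin \emph{et al.}~\cite{lcfm} carries over to our setting as follows.

\begin{definition}[Local correctness]
A matching $\mu$ is \emph{locally correct} if, for all points $\alpha\le\beta$ on $\mu$, no matching from $\alpha$ to $\beta$ has lower cost than the part of $\mu$ between them.
\end{definition}

We list the vertices and edges of $P$ in order by setting $X_{2i+1}=\{i\}$ for $0\le i\le m$ and $X_{2i}=[i-1,i]$ for $1\le i\le m$. Define $Y_1,\dots,Y_{2n+1}$ in the same way for $Q$. The \emph{cell} of node $(i,j)$ is $X_i\times Y_j$, and $G[i,j]$ is the minimum of $D$ on this cell. Similar vertex--edge discretizations appear in~\cite{frog,hkos1}. We never store $G$: by (G3) and Lemma~\ref{lem:query}, any value is available in $O(\log N)$ time.

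\begin{theorem}\label{thm:reduction}
The grid $G$ is Monge, and its bottleneck is the geodesic width of $P$ and $Q$. In $O(N\log N)$ time, an optimal path from $s$ to $t$ can be turned into an optimal matching, and a locally correct one into a locally correct matching. In particular, a locally correct matching exists.
\end{theorem}

We need one lemma for each direction of the correspondence.

\begin{lemma}\label{lem:topath}
Let $u\le v$ be nodes, and let $\nu$ be a matching from a point in the cell of $u$ to a point in the cell of $v$. Then there is a path from $u$ to $v$ all of whose cells meet $\nu$.
\end{lemma}
\begin{proof}
The sets $X_i$ and $X_{i+1}$ share the point $\xi_i=\max X_i=\min X_{i+1}$. The first coordinate of $\nu$ attains the values $\xi_i$ with $u_x\le i<v_x$, in order. Start at $u$ and traverse $\nu$. Step from column $i$ to column $i+1$ when $\xi_i$ is first attained, and treat the rows likewise, interleaving simultaneous steps arbitrarily. The current cell always contains the current point of $\nu$.
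\end{proof}

\begin{lemma}\label{lem:tomatching}
From a path $A$ from $s$ to $t$ we can compute, in $O(N\log N)$ time, a matching $\mu$ of $P$ and $Q$ of cost at most $\max A$. If $A$ is locally correct, then so is~$\mu$.
\end{lemma}
\begin{proof}
If a cell is a point or a segment, then $D$ has a unique minimizer on it by (G2). We call it the \emph{anchor} of the node and find it by (G3). Let $\gamma_1,\dots,\gamma_r$ be the anchors along $A$. Then $\gamma_1=(0,0)$ and $\gamma_r=(m,n)$.

The point $\gamma_i\wedge\gamma_{i+1}$ lies in the cell of $\gamma_i$, and $\gamma_i\vee\gamma_{i+1}$ lies in the cell of $\gamma_{i+1}$. By (G1) both are minimizers in these cells, so uniqueness gives $\gamma_i\le\gamma_{i+1}$. Hence the polyline $\mu$ through the anchors is a matching.

Of two adjacent cells, one contains the other, and at most one is a square. So the segment $\gamma_i\gamma_{i+1}$ lies in the cell of a node $u_i$ of $A$ that is located between the nodes of $\gamma_i$ and $\gamma_{i+1}$, inclusive. By (G2), $D$ is convex on this segment. The cost of $\mu$ is thus attained at an anchor and is at most $\max A$.

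Now let $A$ be locally correct, and let $\alpha\le\beta$ lie on $\gamma_i\gamma_{i+1}$ and $\gamma_j\gamma_{j+1}$, where $i\le j$. Let $\nu$ be any matching from $\alpha$ to $\beta$. The cost of $\mu$ between these points is $D(\alpha)$, $D(\beta)$, or $D(\gamma_k)$ for some $i<k\le j$. The cost of $\nu$ is at least $D(\alpha)$ and $D(\beta)$. By Lemma~\ref{lem:topath} it is also at least the maximum of some path from $u_i$ to $u_j$, and hence at least $\max A[u_i,u_j]\ge D(\gamma_k)$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:reduction}]
Let $i<i'$ and $j<j'$, and let $\alpha$ and $\beta$ minimize $D$ on the cells of $(i,j')$ and $(i',j)$. Then $\alpha\wedge\beta$ and $\alpha\vee\beta$ lie in the cells of $(i,j)$ and $(i',j')$, so (G1) gives~\eqref{eq:monge}. The bottleneck is at most the width by Lemma~\ref{lem:topath}. Lemma~\ref{lem:tomatching} gives the reverse inequality and the conversions. For existence, apply it to the lightest path.
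\end{proof}

\section{Passages in Monge grids}\label{sec:passages}

In this section and the next two, $G$ is any Monge grid with $O(N)$ rows and columns whose values are available in $O(\log N)$ time each. Every statement also holds with rows and columns exchanged.

By~\eqref{eq:monge}, the difference $G[i',j]-G[i,j]$ is non-increasing in $j$ for $i<i'$. So if a column beats a column to its right in some row, it does so in all lower rows. If it beats a column to its left, it does so in all higher rows. This proves our first lemma. A geometric version for the minimum of an entire row is used in~\cite{hkos1}.

\begin{lemma}[Clipping]\label{lem:clip}
\begin{itemize}
\item[(a)] Let path $A$ end at $(x,j)$, and let $G[c,j]$ be the least value of row $j$ in columns $c,\dots,x$. Replacing each node $(i,k)$ of $A$ by $(\min\{i,c\},k)$ increases no value.
\item[(b)] Let path $B$ start at $(y,j)$, and let $G[c,j]$ be the least value of row $j$ in columns $y,\dots,c$. Replacing each node $(i,k)$ of $B$ by $(\max\{i,c\},k)$ increases no value.
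\end{itemize}
After removing repetitions, the results are paths that end and start at $(c,j)$, respectively.
\end{lemma}

Clipping lets us join two paths that need not meet. It is enough that the first ends beyond the start of the second.

\begin{lemma}[Splicing]\label{lem:splice}
Let $A$ be a path from $a'$ to $a$ and $B$ a path from $b$ to $b'$, where $b\le a$. Then the bounding box of $A\cup B$ contains a path $C$ from a node $\le a'$ to a node $\ge b'$ such that
\begin{align*}
\max C&\le\max\{\max A,\max B\},\\
w(C)&\le w(A)+w(B)-\max\{w(a),w(b)\}.
\end{align*}
\end{lemma}
\begin{proof}
\emph{Case 1: $A$ contains a node $(x,j)$ and $B$ a node $(y,j)$ with $y\le x$.}
Let $G[c,j]$ be the least value of row $j$ in columns $y,\dots,x$. Clip the part of $A$ up to $(x,j)$ and the part of $B$ from $(y,j)$ on at column $c$. Let $C$ be the union of the two resulting paths, which meet in $(c,j)$. Every node of $C$ is the image of a node of $A$ or $B$ with at least the same value. This gives the first inequality. The nodes of $C$ before $(c,j)$ are images of distinct nodes of $A$ before $(x,j)$, so $w(C)\le w(A)-w(a)+w(B)$. Symmetrically, $w(C)\le w(A)+w(B)-w(b)$.

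\emph{Case 2: the paths visit a common column or row.}
Say $A$ contains $(i,r)$ and $B$ contains $(i,r')$. If $r'\le r$, then Case~1 applies with rows and columns exchanged. Otherwise let $j=\max\{r,b_y\}$. Since $b_y\le a_y$, we have $r\le j\le a_y$ and $b_y\le j\le r'$. So $A$ visits row $j$ in a column $\ge i$, and $B$ visits it in a column $\le i$. This is Case~1.

\emph{Case 3: there is no common column or row.}
Since $b\le a$, all of $B$ lies below and to the left of all of $A$. Take $C=B$ if $w(a)\ge w(b)$, and $C=A$ otherwise.
\end{proof}

\begin{definition}[Passage]
A \emph{$(u,v)$-passage} is a path from a node $\le u$ to a node $\ge v$. An \emph{instance} $(R,u,v)$ consists of a rectangle $R$ of the grid and two arbitrary nodes. Its \emph{value} $f_R(u,v)$ is the least maximum of a $(u,v)$-passage in $R$, or $\infty$ if there is none. Its \emph{thickness} is the number of rows or of columns of $R$, whichever is smaller.
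\end{definition}

We omit $R$ if it is the whole grid, so the bottleneck is $f(s,t)$. A node $z\in R$ defines four overlapping \emph{parts} of $R$: the rectangles $R_\downarrow$ and $R_\uparrow$ with rows $\le z_y$ and $\ge z_y$, and the rectangles $R_\leftarrow$ and $R_\rightarrow$ with columns $\le z_x$ and $\ge z_x$.

\begin{lemma}[Splitting]\label{lem:split}
Let $z\in R$ and $u\le z\le v$. Then
\begin{align}
f_R(u,v)&=\max\{f_R(u,z),\,f_R(z,v)\},\label{eq:chain}\\
f_R(u,z)&=\min\{f_{R_\downarrow}(u,z),\,f_{R_\leftarrow}(u,z)\},\label{eq:low}\\
f_R(z,v)&=\min\{f_{R_\uparrow}(z,v),\,f_{R_\rightarrow}(z,v)\}.\label{eq:high}
\end{align}
\end{lemma}
\begin{proof}
A $(u,v)$-passage is both a $(u,z)$-passage and a $(z,v)$-passage. Conversely, Lemma~\ref{lem:splice} joins a $(u,z)$-passage and a $(z,v)$-passage into a $(u,v)$-passage. This proves~\eqref{eq:chain}.

A $(u,z)$-passage starts at a node $\le z$, so its first node $\ge z$ lies in the row or the column of $z$. Stopping there gives a $(u,z)$-passage in $R_\downarrow$ or $R_\leftarrow$. This proves~\eqref{eq:low}, and~\eqref{eq:high} is symmetric.
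\end{proof}

\section{Algorithm for the geodesic width}\label{sec:width}

We now prove the first of our two main results.

\begin{theorem}\label{thm:width}
The geodesic width of $P$ and $Q$, and a matching that attains it, can be computed exactly in $O(N\log^2N)$ expected time and $O(N)$ space.
\end{theorem}

An instance has value $\infty$ exactly if $R$ has no node $\le u$ or no node $\ge v$, which we check in constant time. Otherwise we can replace $u$ by the largest node of $R$ that is $\le u$, and $v$ by the smallest node of $R$ that is $\ge v$. So we assume $u,v\in R$ whenever we process an instance. Given a threshold $\delta$, a node is \emph{free} if its value is at most $\delta$, and a path is free if all its nodes are.

\paragraph{Row queries}
We use a simple form of the envelope tree of Kaplan \emph{et al.}~\cite{kmns}.

\begin{lemma}\label{lem:rows}
After $O(N\log^2N)$ preprocessing time, using $O(N)$ space, the following query takes $O(\log^2N)$ time: given $\delta$ and a node, find the nearest free node, or the nearest non-free node, to its left or right. A query compares $O(\log N)$ values with $\delta$.
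\end{lemma}
\begin{proof}
Build a balanced binary tree on the columns, and consider the columns below one tree vertex. If the minimum of a row over these columns lies in the right child, then by~\eqref{eq:monge} the same holds in all higher rows. If the maximum lies in the left child, then this too holds in all higher rows. We store the two rows at which these switches occur. We can then find the minimum or maximum of any row below any tree vertex in $O(\log N)$ time, by descending to a leaf and evaluating one value. The switch rows are computed bottom-up by binary search, in $O(\log^2N)$ time per vertex. A query is a standard tree search that inspects the minimum or maximum at $O(\log N)$ vertices.
\end{proof}

We build this structure once for $G$ and once for its transpose.

\paragraph{Decision}
Let $\rho(j)$ be the last column $i$ such that a free path in $R$ leads from a node $\le u$ to $(i,j)$, or $-\infty$ if there is none. The reachable nodes of a row may form many intervals. Nevertheless, $\rho(j-1)$ alone suffices to find $\rho(j)$; see Algorithm~\ref{alg:decide}.

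\begin{algorithm}[ht]
\caption{$\texttt{Decide}(R,u,v,\delta)$}\label{alg:decide}
\begin{algorithmic}[1]
\REQUIRE An instance with $u,v\in R$ and a threshold $\delta$
\ENSURE Whether $f_R(u,v)\le\delta$
\STATE $\rho\leftarrow-\infty$
\FOR{each row $j$ of $R$, from bottom to top}
\STATE $b\leftarrow\max\{\rho,u_x\}$ if $j\le u_y$, and $b\leftarrow\rho$ otherwise
\IF{$R$ has a free node in row $j$ in a column $\le b$}
\STATE $c_j\leftarrow$ the last such column
\STATE $\rho\leftarrow$ the last column $i$ of $R$ such that $(c_j,j),\dots,(i,j)$ are all free
\ELSE
\STATE $\rho\leftarrow-\infty$
\ENDIF
\IF{$j\ge v_y$ \textbf{and} $\rho\ge v_x$}
\RETURN yes
\ENDIF
\ENDFOR
\RETURN no
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:decide}
For an instance of thickness $\kappa$, we can decide in $O(\kappa\log^2N)$ time whether its value is less than, equal to, or greater than a given $\delta$.
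\end{lemma}
\begin{proof}
We show by induction that $\rho=\rho(j)$ after row $j$ is processed. The first node in row $j$ of a free path from a node $\le u$ lies in a column $\le b$. If such a path exists, then so does $c_j$, and this first node lies in a column $\le c_j$. The path cannot get past the free run that starts at $c_j$. Hence $\rho(j)\le\rho$.

For the converse it suffices to reach $(c_j,j)$. If $j\le u_y$ and $c_j\le u_x$, then a path may start there. Otherwise $b=\rho(j-1)$, so a free path leads to $(b,j-1)$. Append $(b,j)$ to it. The nodes of row $j$ in columns $c_j+1,\dots,b$ are not free, so Lemma~\ref{lem:clip}(a) applies with $c=c_j$. The clipped path starts at a node $\le u$, ends at $(c_j,j)$, and is free.

So Algorithm~\ref{alg:decide} is correct. It makes two queries per row, and we transpose the instance if it has fewer columns than rows. A second run, in which only values strictly below $\delta$ are free, separates equality from strict inequality.
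\end{proof}

For the instance $(G,s,t)$, this induction also constructs a free path if the answer is yes. The path enters each row $j$ in column $\min_{j'\ge j}c_{j'}$, and is found in $O(N)$ extra time.

\paragraph{Thin instances}
There are quadratically many candidates for the value of an instance, so we cannot afford to list them for a binary search. We first give a deterministic method whose cost depends on the thickness. Throughout, $\Lambda$ stands for $2^{O(\sqrt{\log N\log\log N})}$.

\begin{lemma}\label{lem:thin}
The value $\delta^*$ of an instance of thickness $\kappa$ can be computed deterministically (a) in $O(\kappa^2\log^3N)$ time, and (b) in $\kappa\Lambda$ time.
\end{lemma}
\begin{proof}
We use parametric search~\cite{megiddo}. Consider a procedure that decides whether $\delta^*\le\delta$ and accesses $\delta$ only through tests of the form ``$x\le\delta$''. We simulate it for a threshold just below $\delta^*$, answering each test by comparing $x$ with $\delta^*$ using Lemma~\ref{lem:decide}. One of the tested numbers must equal $\delta^*$. Otherwise the run for $\delta=\delta^*$ would be identical, although its answer differs. Applied to Algorithm~\ref{alg:decide}, which makes $O(\kappa\log N)$ tests, this proves~(a).

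For (b), say that $R$ has $h+1=\kappa$ rows, and fix an integer $b\ge2$. If $h\le b$ we use (a). Otherwise we cut $R$ into at most $b$ horizontal strips of at most $\lceil h/b\rceil+1$ rows each, where consecutive strips share a row. Let $S$ be a strip with bottom row $j$ and top row $j'$, and let $z$ be a node. We claim that $R$ has a free $(u,z)$-passage ending in $S$ if and only if
\begin{equation}\label{eq:strip}
f_S(u,z)\le\delta\qquad\text{or}\qquad f_S\bigl((\rho(j),j),z\bigr)\le\delta .
\end{equation}
The second test is omitted for the lowest strip and if $\rho(j)=-\infty$. Indeed, such a passage either lies in $S$ or enters $S$ in row $j$ in a column $\le\rho(j)$. Conversely, the first test gives such a passage directly. If the second test holds, we splice a free path to $(\rho(j),j)$ with the passage in $S$. By Lemma~\ref{lem:splice} the result is a free $(u,z)$-passage in $R$ that ends in $S$.

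We process the strips from bottom to top. Using~\eqref{eq:strip} with $z=(i,j')$, we find $\rho(j')$ by binary search on $i$. The answer is yes exactly if~\eqref{eq:strip} holds with $z=v$ for some strip. This decision procedure makes $O(b\log N)$ tests. Each tested number is the value of an instance on a strip, which we compute recursively. Simulating the procedure takes time
\[
T(h)\le O(b\log N)\cdot\bigl(T(\lceil h/b\rceil)+h\log^2N\bigr).
\]
So $T(h)/h$ is $O(b\log^3N)$ for $1\le h\le b$, and grows by a factor $O(\log N)$ with each level of recursion. Hence $T(h)\le hb\,(\log N)^{O(1+\log N/\log b)}$. Choosing $\log b=\lceil\sqrt{\log N\log\log N}\,\rceil$ proves~(b).
\end{proof}

\paragraph{Halving}
To obtain a polylogarithmic overhead we shrink the \emph{area} of an instance, that is, the number of nodes of $R$.

\begin{lemma}\label{lem:halve}
Given an instance of area $a$ and thickness at least $3$, we can list in constant time eight instances of area at most $3a/4$, one of which has the same value.
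\end{lemma}
\begin{proof}
Let $z$ lie in a median row and a median column of $R$. Since $\lfloor k/2\rfloor+1\le3k/4$ for $k\ge3$, each of the four parts defined by $z$ has area at most $3a/4$. A path that is contained in none of the parts starts at a node $\le z$ and ends at a node $\ge z$. Also, every $(u\wedge z,v\vee z)$-passage is a $(u,v)$-passage. Therefore $f_R(u,v)$ is the minimum of $f_R(u\wedge z,v\vee z)$ and the four values $f_H(u,v)$, where $H$ ranges over the parts. By Lemma~\ref{lem:split}, the former equals one of
\[
f_{R_\downarrow}(u\wedge z,z),\quad f_{R_\leftarrow}(u\wedge z,z),\quad
f_{R_\uparrow}(z,v\vee z),\quad f_{R_\rightarrow}(z,v\vee z).
\]
These are the other four instances.
\end{proof}

Solving all eight instances would be far too slow. Following the idea of Chan's randomized technique~\cite{chan}, we apply the lemma for a large constant number $\ell$ of rounds, and then use decisions to avoid most recursive calls. This gives Algorithm~\ref{alg:value}.

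\begin{algorithm}[ht]
\caption{$\texttt{Value}(I)$}\label{alg:value}
\begin{algorithmic}[1]
\REQUIRE An instance $I$ of finite value
\ENSURE The value $\delta^*$ of $I$
\IF{$I$ has thickness at most $2$}
\RETURN the value computed by Lemma~\ref{lem:thin}(a)
\ENDIF
\STATE $\mathcal I\leftarrow\{I\}$
\FOR{$\ell$ rounds}
\STATE Replace each instance of thickness at least $3$ in $\mathcal I$ by those of Lemma~\ref{lem:halve}, omitting instances of value $\infty$
\ENDFOR
\LOOP
\STATE Pick $J\in\mathcal I$ uniformly at random and set $\delta\leftarrow\texttt{Value}(J)$
\STATE Compare $\delta^*$ and all values in $\mathcal I$ with $\delta$, using Lemma~\ref{lem:decide}
\IF{$\delta^*=\delta$}
\RETURN $\delta$
\ENDIF
\STATE Keep only the instances whose value is strictly on the same side of $\delta$ as $\delta^*$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorem~\ref{thm:width}]
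By Lemma~\ref{lem:halve}, $\mathcal I$ contains an instance $J^*$ of value $\delta^*$. It is never discarded, so the algorithm is correct. Sort $\mathcal I$ by value. An instance $i$ positions away from $J^*$ is picked only if it is the first to be picked among the $i+1$ instances from it to $J^*$. While it remains in $\mathcal I$, so do all of these. It is thus picked with probability at most $1/(i+1)$. As $|\mathcal I|\le8^\ell$, the expected number of recursive calls is at most $c\ell$, for an absolute constant $c$.

Put $\lambda=(4/3)^\ell$ and fix $\ell$ such that $c\ell\le\lambda^{1/4}$. We run the algorithm on $(G,s,t)$, which has area $a=O(N^2)$. The expected number of calls at depth $k$ is at most $\lambda^{k/4}$. Those of thickness at least $3$ have area at most $a/\lambda^k$. Thickness is at most the square root of area, so each of them spends $O(\sqrt{a/\lambda^k}\,\log^2N)$ time outside its recursive calls. Their total expected cost is
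\[
\sum_{k\ge0}\lambda^{k/4}\cdot O\bigl(\sqrt{a/\lambda^k}\,\log^2N\bigr)=O(N\log^2N).
\]
The depth is at most $\log_\lambda a+1$, so the expected number of calls is $O(a^{1/4})$. Calls of thickness at most $2$ therefore add only $O(\sqrt N\log^3N)$ expected time. A last run of Algorithm~\ref{alg:decide} yields an optimal path, and Theorem~\ref{thm:reduction} turns it into a matching. The data structures take $O(N)$ space.
\end{proof}

\section{Algorithm for locally correct matchings}\label{sec:alg}

Our second main result is obtained by computing the lightest path $\pi$.

\begin{theorem}\label{thm:lc}
A locally correct matching of $P$ and $Q$ can be computed deterministically in $N\cdot2^{O(\sqrt{\log N\log\log N})}$ time and $O(N)$ space.
\end{theorem}

Like Buchin \emph{et al.}~\cite{lcfm}, we find the largest value on the path, split there, and recurse. The splits can be very unbalanced, which causes the linear overhead in their algorithm. We avoid it by assembling each answer from $O(\log N)$ instances that are shared among many recursive calls.

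\paragraph{Finding a split}
Let $u\le v$ be nodes of $\pi$ with at least one node between them. Let $\sigma(u,v)$ be the largest value on $\pi$ strictly between $u$ and $v$. A \emph{candidate pair} is a pair of nodes $p\le q$, where $p$ is the right or upper neighbor of $u$, and $q$ is the left or lower neighbor of $v$. There are at most four such pairs. One of them consists of the successor of $u$ and the predecessor of $v$ on $\pi$.

The next lemma says that even a passage that leaves the rectangle spanned by $u$ and $v$ cannot beat $\pi$. This is what allows different calls to share instances.

\begin{lemma}\label{lem:strong}
Every candidate pair $(p,q)$ satisfies $f(p,q)\ge\sigma(u,v)$.
\end{lemma}
\begin{proof}
Let $B$ be a $(p,q)$-passage. Append $p$ to $\pi[s,u]$ and splice the result with $B$. By Lemma~\ref{lem:splice} we get a path from $s$ to a node $\ge q$, of weight at most $w(\pi[s,u])+w(B)$. Splice this path with $q$ followed by $\pi[v,t]$. We get a path from $s$ to $t$ of weight at most $w(\pi[s,u])+w(B)+w(\pi[v,t])$. Since $\pi$ is lightest, $w(B)$ is at least the weight of the part of $\pi$ strictly between $u$ and $v$. By~\eqref{eq:weight}, $\max B\ge\sigma(u,v)$.
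\end{proof}

\paragraph{Links}
Fix a candidate pair $(p,q)$. Let $p_k$ be $p$ with both coordinates rounded up to multiples of $2^k$, and let $q_k$ be $q$ with both coordinates rounded down to such multiples. Let $K$ be the largest $k$ with $p_k\le q_k$. Coordinates are positive, so $K$ exists and $2^K=O(N)$. We obtain a chain
\[
p=p_0\le p_1\le\dots\le p_K\le q_K\le\dots\le q_1\le q_0=q .
\]
Let $U_k$ be the rectangle of all nodes $\ge p_k-(2^k,2^k)$, and let $V_k$ be that of all nodes $\le q_k+(2^k,2^k)$. The \emph{links} of $(p,q)$ are the following instances:
\begin{itemize}
\item $(U_k,p_{k-1},p_k)$ and $(V_k,q_k,q_{k-1})$ for $1\le k\le K$, which have \emph{level} $k$;
\item $(U_K\cap V_K,p_K,q_K)$, which has level $K$.
\end{itemize}
Let $g(p,q)$ be the largest value of a link of $(p,q)$.

\begin{lemma}\label{lem:links}
The minimum of $g(p,q)$ over all candidate pairs is $\sigma(u,v)$.
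\end{lemma}
\begin{proof}
Restricting an instance to a rectangle cannot lower its value. Applying~\eqref{eq:chain} along the chain therefore gives $g(p,q)\ge f(p,q)$, which is at least $\sigma(u,v)$ by Lemma~\ref{lem:strong}. Now let $(p,q)$ be the candidate pair on $\pi$. The path $\pi[p,q]$ lies in every $U_k$ and $V_k$, and it is a passage for every link. Hence $g(p,q)\le\max\pi[p,q]=\sigma(u,v)$.
\end{proof}

Since a value identifies its node, Algorithm~\ref{alg:refine} called on $(s,t)$ reports all inner nodes of $\pi$ in order.

\begin{algorithm}[ht]
\caption{$\texttt{Refine}(u,v)$}\label{alg:refine}
\begin{algorithmic}[1]
\REQUIRE Distinct nodes $u\le v$ of $\pi$; a global dictionary of link values
\ENSURE The nodes of $\pi$ strictly between $u$ and $v$ are reported
\IF{$u$ and $v$ are not adjacent}
\FOR{each link of each candidate pair}
\STATE Look up its value; if absent, compute it (Lemma~\ref{lem:linkcost}) and store it
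\ENDFOR
\STATE $z\leftarrow$ the node whose value is the minimum of $g(p,q)$ over all candidate pairs
\STATE $\texttt{Refine}(u,z)$; report $z$; $\texttt{Refine}(z,v)$
\ENDIF
\end{algorithmic}
\end{algorithm}

\paragraph{Execution time}
Links of low level are cheap, and links of high level are few.

\begin{lemma}\label{lem:linkcost}
The value of a link of level $k$ can be computed in $2^k\Lambda$ time.
\end{lemma}
\begin{proof}
By~\eqref{eq:low} with $z=p_k$, the value of $(U_k,p_{k-1},p_k)$ is the smaller of the values of two instances of thickness at most $2^k+1$. The same holds for $(V_k,q_k,q_{k-1})$ by~\eqref{eq:high}. For the remaining link, the choice of $K$ implies that in one coordinate the interval from $p$ to $q$ contains no multiple of $2^{K+1}$. It then contains only one multiple of $2^K$, so $p_K$ and $q_K$ agree in this coordinate. Hence the link has thickness at most $2^{K+1}+1$. In each case we apply Lemma~\ref{lem:thin}(b).
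\end{proof}

\begin{lemma}\label{lem:linkcount}
Over the entire recursion, $O(N/2^k)$ distinct links of level $k$ occur.
\end{lemma}
\begin{proof}
For a node of $\pi$, consider the coordinates of its four neighbors, rounded up and down to multiples of $2^k$ and, if $k\ge1$, of $2^{k-1}$. Each of these constantly many numbers is non-decreasing along $\pi$ and takes $O(N/2^k)$ values. So we can cut $\pi$ into $r=O(N/2^k)$ consecutive pieces on which all of them are constant. A link of level $k$ in the call $\texttt{Refine}(u,v)$ is determined, up to constantly many choices, by the pieces that contain $u$ and $v$.

The subpaths $\pi[u,v]$ of two calls are nested or share at most an endpoint. Thus no two calls have pairs of pieces $(i,j)$ and $(i',j')$ with $i<i'<j<j'$. The pairs of distinct pieces that occur therefore form an outerplanar graph on $r$ vertices, which has fewer than $2r$ edges. At most $r$ further pairs consist of the same piece twice.
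\end{proof}

\begin{proof}[of Theorem~\ref{thm:lc}]
By Lemmas~\ref{lem:linkcost} and~\ref{lem:linkcount}, each of the $O(\log N)$ levels costs $N\Lambda$ time, and the dictionary holds $O(N)$ links in total. There are $O(N)$ calls with $O(\log N)$ lookups each, which take $O(N\log^2N)$ time in a balanced search tree. So we obtain $\pi$ in $N\Lambda$ time and $O(N)$ space. Since $\pi$ is locally correct, Theorem~\ref{thm:reduction} completes the proof.
\end{proof}

\section{Locally correct discrete matchings}\label{sec:discrete}

Now let $D$ be any cost function on $\{0,\dots,m\}\times\{0,\dots,n\}$ that satisfies the Monge inequality (G1). A \emph{discrete matching} is a sequence of pairs in which every step increases one or both coordinates by one. Cost and local correctness are defined as before. The \emph{discrete Fr\'echet distance} is the least cost of a discrete matching from $(0,0)$ to $(m,n)$. The only new feature is the diagonal step.

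\paragraph{Grids}
Make the values of $D$ distinct as in Section~\ref{sec:prelims}. We use the cells of Section~\ref{sec:lc}, but let $G[i,j]$ be the minimum of $D$ over the \emph{integer} points of the cell. Every node now has a unique minimizer, its anchor. The proof of Theorem~\ref{thm:reduction} shows that $G$ is Monge.

\paragraph{Correctness}
The anchors along a path $A$ are non-decreasing, by the argument in Lemma~\ref{lem:tomatching}. Consecutive anchors lie in a common cell. After removing repetitions they therefore form a discrete matching of cost $\max A$.

Conversely, let $u\le v$ be nodes, and take a discrete matching between their anchors. Join its consecutive pairs by segments. A cell that meets this polyline contains one of the pairs, because a cell that contains an interior point of such a segment contains the whole segment. Lemma~\ref{lem:topath} thus gives a path from $u$ to $v$ whose maximum is at most the cost of the matching.

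It follows that the bottleneck of $G$ is the discrete Fr\'echet distance, and that the anchors of a locally correct path form a locally correct discrete matching. The algorithms of Sections~\ref{sec:width} and~\ref{sec:alg} apply unchanged.

\paragraph{Planar graphs}
Consider a connected undirected plane graph of size $N$ with non-negative edge lengths. Let distinct vertices $a_0,\dots,a_m,b_n,\dots,b_0$ occur in this order around one face, and let $D(i,j)$ be the distance from $a_i$ to $b_j$. Then (G1) holds by the same crossing argument. Klein's data structure~\cite{klein} returns any $D(i,j)$ in $O(\log N)$ time, after $O(N\log N)$ preprocessing time. For two arbitrary paths in a planar graph, in contrast, strongly subquadratic time would refute the Orthogonal Vectors Hypothesis~\cite{dhr}. We have shown the following.

\begin{theorem}
Let $m,n=O(N)$, and let $D$ be a Monge cost function whose values are available in $O(\log N)$ time each. The discrete Fr\'echet distance can be computed in $O(N\log^2N)$ expected time, and a locally correct discrete matching in deterministic $N^{1+o(1)}$ time. These bounds hold in particular for two disjoint, oppositely oriented paths on a face of a weighted planar graph of size $N$.
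\end{theorem}

\section{Conclusion}

We have reduced the time to compute the geodesic width exactly from quadratic to $O(N\log^2N)$ in expectation. For this measure, locally correct matchings exist and cost only a factor $N^{o(1)}$ more than the value.

The scope of these results has natural limits. If the curves may move back and forth along the boundary, then one edge can hold two arbitrary one-dimensional curves, and the conditional lower bound of~\cite{bos} applies. Also, the Monge property does not help if we minimize the sum along a path instead of the maximum. For every $0/1$-matrix $M$, the grid $M[i,j]-(i+j)^2$ is Monge, and the second term contributes equally to all paths from $s$ to $t$. The least sum thus reveals whether $M$ contains a zero, which takes $\Omega(mn)$ evaluations.

\paragraph{Future work}
The subpolynomial factor in Theorem~\ref{thm:lc} stems from Lemma~\ref{lem:thin}(b). Solving instances of thickness $\kappa$ in $\kappa\log^{O(1)}N$ time would make it polylogarithmic, and a deterministic solution would also give a deterministic $N\log^{O(1)}N$ algorithm for the width. Another question concerns continuous curves on the outer boundary of a polygon with holes. There (G1) still holds, but (G2) fails.

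\end{document}
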